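# Telling Amplifiers from Suppressors in the Moran Process is #P-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Moran process models the spread of a mutation with fitness $r>1$ through a population on a directed graph. On a strongly connected $n$-vertex graph, the fixation probability of a uniformly placed mutant is known to lie between $1/n$ and $1-\Omega(n^{-1/2})$. We prove that telling the two ends of this range apart is as hard as exact counting. For every rational $r>1$, it is #P-hard to distinguish simple unweighted digraphs with fixation probability at most $(1+o(1))/n$ from those with fixation probability at least $1-(\log n)^8n^{-1/2}$. So the trivial approximation is asymptotically the best that an efficient algorithm can achieve, under standard assumptions. Moreover, unless the polynomial hierarchy collapses, no efficiently checkable certificate can separate the best amplifiers from the strongest suppressors. The construction also gives an unconditional result: a single graph can pass from one extreme to the other when $r$ increases by an exponentially small amount.

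## 1 Introduction

The Moran process [15, 18] is a standard model for the fate of a mutation in a structured population. It runs on a directed graph $G$ with $n$ vertices. Each vertex is either a *mutant*, with fitness $r$, or a *non-mutant*, with fitness $1$. At the start, one uniformly random vertex is a mutant. In each step, a vertex is picked with probability proportional to its fitness and copies its type to a uniformly random out-neighbour. We take $G$ to be simple, unweighted and strongly connected. The process then ends in *fixation*, where every vertex is a mutant, or in *extinction*, where none is. We write $\rho(G,r)$ for the probability of fixation.

The central question of the area is how $\rho(G,r)$ depends on $G$. For $r>1$, the extremes are understood. Every graph has $\rho(G,r)\ge 1/n$ [6, 7], and this is attained up to a constant factor [11]. At the other end, Galanis, Göbel, Goldberg, Lapinskas and Richerby [8] proved that their megastars have extinction probability at most $(\log n)^{23}n^{-1/2}$. Every graph has extinction probability $\Omega(n^{-1/2})$ [10].

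What has been missing is a way to decide where a *given* graph lies in this range. For undirected graphs, simulation suffices [6]. For directed graphs it does not, because the process can run for exponentially long [7]. One could still hope for a better algorithm, or for a structural criterion that would replace long analyses of individual families such as those in [8]. This paper shows that both hopes fail, even for graphs at the two extremes.

**Definition 1.** An $n$-vertex graph $G$ is an *extreme amplifier* for $r$ if $\rho(G,r)\ge 1-(\log n)^8n^{-1/2}$. It is an *extreme suppressor* for $r$ if $\rho(G,r)\le n^{-1}+n^{-3/2}$.

### 1.1 Our results

**Theorem 2.** *Fix a rational $r>1$. Distinguishing extreme amplifiers from extreme suppressors is #P-hard under polynomial-time Turing reductions.*

The reduction queries only large graphs, for which the two classes are disjoint. It works whatever the oracle answers on graphs in neither class. By the bounds above, the gap is optimal up to a factor $1+o(1)$ in the fixation probability at one end, and up to logarithmic factors in the extinction probability at the other.

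**Corollary 3.** *Fix a rational $r>1$ and $0<\varepsilon<1/2$.*

1. *Unless $\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{BPP}$, no randomised polynomial-time algorithm estimates $\rho(G,r)$ with additive error $1/2-\varepsilon$. Nor can one output an interval $[x,(1-\varepsilon)nx]$ containing $\rho(G,r)$. In particular, neither the fixation probability nor the extinction probability has an FPRAS.*
2. *Unless the polynomial hierarchy collapses, no language in it contains all large extreme amplifiers and no large extreme suppressors.*

Part 1 is immediate from Theorem 2. Note that the interval $[1/n,1]$ is always correct. Part 2 follows from Theorem 2 and Toda's theorem $\mathrm{PH}\subseteq\mathrm{P}^{\#\mathrm{P}}$ [20]. It rules out polynomial-time checkable certificates of amplification or of suppression. It also separates this problem from ordinary approximate counting, which can always be done with an NP oracle and randomness [19].

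Our second theorem needs no complexity assumption.

**Theorem 4.** *Fix a rational $r>1$. There are $c>0$ and an infinite family of graphs in which each $n$-vertex member is an extreme suppressor for every fitness in $[1,r]$, and an extreme amplifier for every fitness at least $r+2^{-n^c}$.*

The fixation probability is an absorption probability of a succinctly described Markov chain, so it can be approximated in polynomial space. We leave open where the problem lies between $\mathrm{P}^{\#\mathrm{P}}$ and PSPACE.

### 1.2 Proof techniques

It is easy to hide a hard count in the low-order digits of a probability. The difficulty is to move those digits to the front. We do this first for the *contact process*, in which sites infect one another and recover spontaneously.

Suppose that three slow sites can infect each other only through a fast subnetwork with lifetime $\gamma$. Their effective infection rate is proportional to $\gamma$, so their joint lifetime is proportional to $\gamma^2$. Three new sites therefore square the lifetime, and the subnetwork does not have to be copied, because it is reused at different times. After $m$ layers, a relative change of order $2^{-m}$ in the innermost lifetime has become a large change in the outermost one. We choose the innermost network so that its lifetime is inversely proportional to the number of linear extensions of a given partial order.

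Next we simulate the contact process inside the Moran process. A site becomes a clique, and an infection arc becomes a long path that mutants rarely cross. We cannot compute the resulting rates precisely, and we do not need to. Their combined effect is one unknown number, which the reduction measures using the oracle.

Finally, we cut a megastar open at its centre and insert the simulation. The mutants then fixate essentially if and only if the simulated infection outlives a prescribed deadline.

### 1.3 Comparison with previous work

Díaz et al. [6] gave an FPRAS for undirected graphs, and faster ones appear in [5, 11]. Brewster, Nowak and Tkadlec [3] gave an FPRAS for a class of "balanced" digraphs. Díaz, Goldberg, Richerby and Serna [7] showed that simulation can take exponential time on general digraphs, which rules out only that one method. The complexity of computing $\rho(G,r)$ is recorded as open in [2]. Hardness has been proved for richer models, in which reproduction depends on the types of nearby individuals [12, 15]. We know of no published hardness of approximation for constant fitness $r>1$.

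Several of our ingredients are borrowed. The reservoirs, feeders and cliques are those of the megastar [8]. A path that non-mutants keep clearing was used in [7] to delay fixation. Amplifying a probability by iterating a map with a repelling fixed point goes back to Moore and Shannon [17]. Binary search with an approximation oracle was used to prove #P-hardness for signed and complex partition functions by Goldberg and Jerrum [9], and, together with repelling fixed points, by Bezáková et al. [1]. Those proofs rely on cancellation, which is not available for a probability. The proof of Lemma 15 is an instance of the perturbed test function method [13].

### 1.4 Outline of the paper

- Sections 2 and 3 fix notation and analyse the basic gadgets.
- Section 4 states three key lemmas and deduces Theorem 2.
- Sections 5, 6 and 7 prove the key lemmas.
- Section 8 proves Theorem 4.

## 2 Definitions and preliminaries

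We write $\log$ for the natural logarithm and $\lg$ for the binary one. The input to the reduction is a partial order $P$ on $k$ elements, and $\operatorname{ext}(P)$ is its number of linear extensions. Computing $\operatorname{ext}(P)$ is #P-complete [4].

Throughout, $r$ is fixed and $k$ is sufficiently large. Implicit constants depend only on $r$. We set
$$m=k^2,\qquad \Lambda=2^{k^3},\qquad K=k^7,\qquad Q=K^{40},\qquad \nu=r^{-K}.$$

We use *Dynkin's formula* in the following form. If a finite Markov chain with generator $\mathcal L$ is almost surely absorbed at $\emptyset$, and $u(\emptyset)=0$, then
$$u(X)=\mathbb E_X\int_0^\infty(-\mathcal Lu)(X_t)\,dt.$$

We often divide time into *windows*. Suppose that, whenever some condition holds at the start of a window, the window contains a success with conditional probability at least $p$. Then the probability that the condition holds at the start of $N$ consecutive windows, and that none contains a success, is at most $e^{-pN}$.

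## 3 Stochastic processes

### 3.1 Clocks

Give each edge $(u,v)$ the *rate* $\phi_{uv}=1/d^+(u)$, where $d^+$ denotes out-degree, and two independent Poisson clocks.

- The *copy clock* has rate $\phi_{uv}$. When it rings, $v$ takes the type of $u$.
- The *boost clock* has rate $(r-1)\phi_{uv}$. When it rings, $v$ becomes a mutant if $u$ is one.

This gives the continuous-time Moran process of [7], which has the same fixation probability as the discrete one. The construction is *monotone*. Enlarging the initial state, adding boost rings or holding some vertices mutant can only enlarge the set of mutants. Holding some vertices non-mutant can only shrink it.

The *backward walk* moves from $v$ to $u$ at rate $\phi_{uv}$. Let $\pi$ be its stationary distribution.

**Lemma 5.** *From any state in which $v$ is a mutant, the fixation probability is at least $\pi(v)$.*

*Proof.* Delete the boost clocks. By stationarity, the $\pi$-measure of the set of mutants is then a bounded martingale. It ends at $0$ or $1$. ∎

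An *open graph* is a digraph in which every edge has rate $1$ and each vertex $v$ has an integer *cleaning rate* $\kappa(v)\ge0$. An extra clock of rate $\kappa(v)$ makes $v$ a non-mutant. This has the same effect as $\kappa(v)$ further in-neighbours that are held non-mutant. A process *survives* until time $t$ if it has a mutant at time $t$.

### 3.2 Cliques

An *$a$-clique* has $a$ vertices, joined in both directions. It also has an edge into each vertex from an outside vertex called its *feeder*. All these edges have rate $1$. The clique is *free* if its feeder is held non-mutant. It is *full* if all its vertices are mutants, and *empty* if none is. Let $\mu_a$ be the mean time for a full free clique to become empty, and let $c_0=(1-1/r)^2$.

**Lemma 6.** *For $a\geq 2$ there is $t_a=O(\log a)$ such that a free $a$-clique has the following properties.*

1. *From any state, it is neither full nor empty throughout $[0,t]$ with probability at most $2^{-\lfloor t/t_a\rfloor}$. From any non-empty state, it is full at some time in $[0,t_a]$ with probability at least $c_0/2$.*
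2. *From any state, and for any $t\ge t_a$, it is full or empty at time $t$ with probability at least $c_0/2$.*
3. *We have $\mu_a=\sum_{0\le j<i\le a}\frac{r^{i-j-1}}{i(a-j)}=\Theta(r^a/a^2)$.*
4. *From the full state, it is empty by time $t$ with probability at most $t/\mu_a$.*

*Proof.* The number $j$ of mutants increases at rate $rj(a-j)$ and decreases at rate $j(a-j+1)$. We use the electrical description of birth–death chains [14]. The reversible weights are $W_j=r^j/j$ for $1\le j\le a$. The resistance between $j$ and $j+1$ is $R_j=r^{-j-1}/(a-j)$ for $0\le j<a$. Since $a/(a-j)\le j+1$,
$$\sum_jR_j\le R_0/c_0\qquad\text{and}\qquad\sum_jW_j\le W_a/c_0.$$

From any $j\ge1$, the chain hits $a$ before $0$ with probability at least $R_0/\sum_iR_i\ge c_0$. Its expected time at $j$ before hitting $\{0,a\}$ is at most $W_j\sum_{i\ge j}R_i\le 1/(j(r-1))$. So it hits $\{0,a\}$ in expected time $O(\log a)$. Choose $t_a$ so that it fails to do so by time $t_a$ with probability at most $c_0/2$. This gives part 1.

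For part 2, suppress the move from $1$ to $0$. The resulting chain is monotone, and its stationary probability of $a$ is at least $c_0$. Started at $a$, it is therefore at $a$ with probability at least $c_0$ at every time. Whenever it is at $a$, the original chain is at $0$ or $a$. Now use part 1.

Part 3 is the formula $\mu_a=\sum_{j<i}R_jW_i$, which lies between $R_0W_a$ and $R_0W_a/c_0^2$.

For part 4, let $p$ be the probability in question. By monotonicity, the clique is empty at the end of each window of length $t$ with conditional probability at least $p$. So $\mu_a\le t/p$. ∎

### 3.3 Valves and relays

The next two lemmas bound, from above and from below, the chance that a mutant travels along a path. We call the path in Lemma 7 a *valve*.

**Lemma 7.** *Let $y_0,\dots,y_L$ be a path with edges of rate $1$, where $L\ge2$. Suppose that, for $i\ge1$, the only in-neighbour of $y_i$ that can be a mutant is $y_{i-1}$. Suppose also that $y_i$ is made non-mutant at rate at least $\kappa_i\ge\kappa\ge2r$. Put $\lambda_i=\prod_{j\le i}(r/\kappa_j)$. Then, however $y_0$ behaves,*
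$$\mathbb P(y_i\text{ is a mutant at time }t)\le\lambda_i+e^{-\kappa t/2},$$
$$\mathbb P(y_L\text{ is a mutant at some time in }[t,t'])\le\lambda_L+r(t'-t)\lambda_{L-1}+2e^{-\kappa t/2}.$$
*The exponential terms can be omitted if $y_1,\dots,y_L$ start as non-mutants.*

*Proof.* The probabilities $p_i(t)$ in the first line satisfy $p_i'\le rp_{i-1}-\kappa_ip_i$, with $p_0\le1$. Both $\lambda_i$ and $\lambda_i+e^{-\kappa t/2}$ satisfy the reverse inequalities. The first claim follows by induction on $i$. The second probability is at most $p_L(t)+r\int_t^{t'}p_{L-1}$. ∎

**Lemma 8.** *Let $u_0,\dots,u_s$ be a path on which $u_0$ is a mutant. Let $\phi_i$ be the rate of $(u_i,u_{i+1})$, and let $\psi_i$ be the total rate of the copy and cleaning clocks into $u_i$. With probability at least*
$$\frac12\prod_{i<s}\frac{r\phi_i}{r\phi_i+\psi_i},$$
*the vertex $u_s$ is a mutant at some time no later than $2\sum_i1/\phi_i$.*

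*Proof.* For each $i$ in turn, require a clock on $(u_i,u_{i+1})$ to ring before any copy or cleaning clock into $u_i$. The product is the probability of winning all these races. The duration of race $i$ is independent of its outcome and has mean at most $1/\phi_i$. Apply Markov's inequality. ∎

### 3.4 The contact process

A *network* consists of *sites* and of *arcs* between distinct sites. Parallel arcs are allowed. Each site $v$ has a recovery rate $\delta_v>0$, and each arc $\alpha$ has an infection rate $\beta_\alpha$. In the *contact process* [16], an infected site $v$ recovers at rate $\delta_v$. If the tail of an arc $\alpha$ is infected, it infects the head at rate $\beta_\alpha$. This process is monotone in the initial state and in the infection rates.

## 4 The reduction

### 4.1 The network

The network has two adjustable parameters: an integer $w\in[K^{10},K^{30}]$ and bits $b=(b_0,\dots,b_{m-1})$. Hats denote *nominal* values, which the simulation will match only roughly. Put
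$$\hat\gamma_i=(K^{20}\Lambda)^{k-1}\Lambda^{3+23i}\qquad(0\le i\le m).$$

**Definition 9.** The network $\mathcal N(P,w,b)$ has layers $V_0,\dots,V_m$.

- The sites of $V_0$ are the elements of $P$, with nominal recovery rate $\hat\delta_0=\Lambda^{-3}$. Each ordered pair of distinct sites is joined by $w$ parallel *weak* arcs of nominal rate $\hat\beta_*=\Lambda^{-2}$. Whenever $u<v$ in $P$, there is also a *strong* arc from $u$ to $v$, of nominal rate $1$.
- For $0\le i<m$, the layer $V_{i+1}$ has three sites, with nominal recovery rate $\hat\delta_{i+1}=\Lambda^{-21}/\hat\gamma_i$. Each has one arc to every site of $V_i$, of nominal rate $\hat c_i$. Each also has $2^{b_i}$ parallel arcs from every site of $V_i$, of nominal rate $\hat\beta_i$. Here $\hat c_i=\hat\beta_i=\Lambda^{-10}/\hat\gamma_i$.

There are $O(k^2)$ sites and at most $K^{31}$ arcs. All nominal rates lie between $2^{-O(k^5)}$ and $1$.

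**Definition 10.** The *type* of a site is its nominal rate. The *type* of an arc consists of its nominal rate and the types of its tail and head. A *calibration* assigns to each type a true rate that is within a factor $K^4$ of the nominal rate.

We write $\delta_i,\beta_*,c_i,\beta_i$ for the true rates. Given a calibration, they do not depend on $P$, $w$ or $b$. The parameters will act only through the quantity
$$d(w,b)=(k-1)\lg(w/K^{20})+\sum_{i=0}^{m-1}2^{-i}b_i.$$

### 4.2 The key lemmas

**Lemma 11.** *For each calibration there is a number $\theta$, independent of $P$, $w$ and $b$, with $|\theta|\le8.5\,k\lg K$, such that the following holds. Put*
$$\Delta=d(w,b)-\lg\operatorname{ext}(P)+\theta.$$

1. *If $\Delta\ge3k2^{-m}$, then the contact process started from one site of $V_m$ survives until time $2^k\hat\gamma_m$ with probability at least $1-2^{-k}$.*
2. *If $\Delta\le-3k2^{-m}$, then from every state it is extinct by time $2^{-k}\hat\gamma_m$ with probability at least $1-2^{-k}$.*

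**Lemma 12.** *There is a calibration, depending only on $r$ and $k$, with the following property. Given $\mathcal N(P,w,b)$, we can construct in polynomial time an open graph $H$, with a clique $C_v$ for each site $v$, such that the following hold for $1\le t\le2^{k^6}$.*

1. *If the contact process started from $\{v\}$ survives until time $2t$ with probability $p$, then $H$ started from $C_v$ survives until time $r^Kt$ with probability at least $p-2^{-k}$.*
2. *If the contact process started from all sites is extinct by time $t$ with probability $p$, then from every state $H$ is extinct by time $3r^Kt$ with probability at least $p-2^{-k}$.*

**Lemma 13.** *Let $T=r^K\hat\gamma_m$ and $v\in V_m$. Given the open graph $H$ of Lemma 12, we can construct in polynomial time a simple strongly connected digraph $G$ with the following properties.*

1. *If $H$ started from $C_v$ survives until time $2^{k-1}T$ with probability at least $1-2^{1-k}$, then $G$ is an extreme amplifier.*
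2. *If from every state $H$ is extinct by time $3\cdot2^{-k}T$ with probability at least $1-2^{1-k}$, then $G$ is an extreme suppressor.*

### 4.3 Proof of the main theorem (Theorem 2) assuming the key lemmas

Use the calibration of Lemma 12. The three lemmas give a graph $G(P,w,b)$, constructible in polynomial time. It is an extreme amplifier if $\Delta\ge3k2^{-m}$, and an extreme suppressor if $\Delta\le-3k2^{-m}$.

Let $\xi^*=\lg\operatorname{ext}(P)-\theta$. Since $\operatorname{ext}(P)\le k!$, we have $|\xi^*|\le9k\lg K$.

Given a rational $\xi$ with $|\xi|\le9.5\,k\lg K$, we can find $w$ and $b$ with $|d(w,b)-\xi|\le2^{2-m}$ in polynomial time. Indeed, consecutive values of $w$ change the first term of $d$ by less than $1$, and the second term can be any multiple of $2^{1-m}$ in $[0,2)$.

Query the oracle on $G(P,w,b)$. The answer "amplifier" implies $\xi>\xi^*-4k2^{-m}$. The answer "suppressor" implies $\xi<\xi^*+4k2^{-m}$. So $O(m)$ rounds of bisection determine $\xi^*$ to within $5k2^{-m}$.

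Now repeat the search with a total order on $k$ elements in place of $P$. This has one linear extension, so we learn $-\theta$ to the same accuracy. Subtracting gives $\lg\operatorname{ext}(P)$ to within $10k2^{-k^2}$. As $\operatorname{ext}(P)$ is an integer no larger than $k!$, this determines it. ∎

## 5 A network that counts linear extensions

Consider a network with a distinguished set $V$ of sites, and let $X_t$ be its set of infected sites. Define
$$g(X)=\mathbb E_X\int_0^\infty|X_t\cap V|\,dt,\qquad\gamma=\sum_{v\in V}g(\{v\}).$$
Let $M$ be the largest expected extinction time over all initial states. We write $\gamma_i$ and $M_i$ for these quantities in the subnetwork on $V_0\cup\dots\cup V_i$, with distinguished set $V_i$.

### 5.1 Proof sketch

Infection within $V_0$ is so fast that the layer dies only if all its sites recover in quick succession. The strong arcs force these recoveries to follow a linear extension of $P$. Hence $\gamma_0$ is inversely proportional to $\operatorname{ext}(P)$. Each further layer squares $\gamma_i$, up to a factor that does not depend on $P$.

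In this section $w$ may be any real number in $[K^{10},K^{30}]$. It simply multiplies the weak infection rate.

### 5.2 The first layer

**Lemma 14.** *Let $x=w\beta_*/\delta_0$. Then $M_0\le\gamma_0$, and*
$$\gamma_0=\frac{(k!)^2x^{k-1}}{\delta_0\operatorname{ext}(P)}\bigl(1+O(\Lambda^{-1/2})\bigr).$$

*Proof.* We have $x=\Lambda^{1+o(1)}$, and each strong arc has rate at least $\delta_0x\Lambda$.

In a state other than $\emptyset$ and $V_0$, the total infection rate is at least $\delta_0x$. So any particular recovery is the next jump with probability at most $1/x$. From such a state, the process reaches $V_0$ within $k$ jumps with probability at least $1-k^2/x$. It hits $\{\emptyset,V_0\}$ in expected time $O(k/(\delta_0x))$.

Let $q$ be the probability that, on leaving $V_0$, the process reaches $\emptyset$ before it returns. Starting from $V_0$, it makes $1/q$ visits to $V_0$ on average, each of mean length $1/(k\delta_0)$. Hence, up to factors $1+O(k^2/x)$,
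$$M_0=\frac1{k\delta_0q},\qquad g(\{v\})=g(V_0)=\frac1{\delta_0q},\qquad\gamma_0=\frac k{\delta_0q}.$$

To estimate $q$, we sum over the paths from $V_0$ to $\emptyset$ that do not return to $V_0$. Put
$$q_0=\frac1k\prod_{j=1}^{k-1}\frac1{xj(k-j)}=\frac1{k\,((k-1)!)^2x^{k-1}}.$$
A path consisting only of recoveries corresponds to an ordering of $P$. The ordering is a linear extension exactly when no strong arc ever leads from an infected site to a healthy one. In that case, its jump from a state of size $j<k$ has probability $1/(j+xj(k-j))$. So the path has probability $q_0(1+O(k/x))$.

Every other ordering has a jump of probability at most $1/(x\Lambda)$, so it contributes at most $q_0k^2/\Lambda$.

Finally, there are at most $k^{k+2s}$ paths with $s\ge1$ infections. Each has probability at most $x^{-(k-1+s)}$. Together they contribute at most $q_0k^{O(k)}/x$. Thus $q=\operatorname{ext}(P)\,q_0(1+O(\Lambda^{-1/2}))$, and the lemma follows. ∎

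### 5.3 Adding a layer

**Lemma 15.** *Take a network with $|V|\le k$ and $M\le\gamma$. Add a set $V'$ of three sites with recovery rate $\delta$. Let each new site infect each site of $V$ at rate $c$, and let each site of $V$ infect each new site at rate $\beta$. Put $x=c\beta\gamma/\delta$, and suppose that*
$$(c+\beta+\delta)\gamma\le\Lambda^{-9},\qquad\Lambda^{1/2}\le x\le\Lambda^2.$$
*Define $g',\gamma',M'$ in the new network with respect to $V'$. Then every state $Y$ that meets $V'$ satisfies*
$$g'(Y)=\frac{2x^2}\delta\bigl(1+O(\Lambda^{-1/2})\bigr).$$
*In particular, $\gamma'=(6x^2/\delta)(1+O(\Lambda^{-1/2}))$. Also, $M'\le\gamma'$.*

*Proof.* We compare the new layer with an ideal contact process on $V'$, in which each site infects each other site at rate $\delta x$. For a function $U$ on subsets of $V'$, write
$$\partial U(S)=\sum_{v\in V'\setminus S}\bigl(U(S\cup\{v\})-U(S)\bigr).$$
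The ideal generator is
$$\mathcal L_0U(S)=\delta\sum_{v\in S}\bigl(U(S\setminus\{v\})-U(S)\bigr)+\delta x|S|\,\partial U(S).$$
Let $U$ solve $\mathcal L_0U(S)=-|S|$ with $U(\emptyset)=0$. It depends only on $|S|$, and its three successive increments are
$$\frac{1+2x+2x^2}\delta,\qquad\frac{1+x}\delta,\qquad\frac1\delta.$$
So $U(S)=(2x^2/\delta)(1+O(1/x))$ for $S\ne\emptyset$. Write $\|U\|$ for its maximum.

Write a state of the new network as $Y=(S,X)$, where $S\subseteq V'$ and $X$ is a state of the old network. Let $\mathcal L'$ be the new generator, and define
$$u(S,X)=U(S)+\beta g(X)\,\partial U(S).$$
Infections of $V'$, acting on the first term, contribute $\beta|X\cap V|\,\partial U(S)$ to $\mathcal L'u$. The old generator maps $g$ to $-|X\cap V|$, so its action on the second term cancels this exactly. What remains is
$$\mathcal L'u=\delta\sum_{v\in S}\bigl(U(S\setminus\{v\})-U(S)\bigr)+c\beta|S|\,\partial U(S)\sum_{v\in V}\bigl(g(X\cup\{v\})-g(X)\bigr)+\beta g(X)\,\mathcal A\,\partial U.$$
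Here $\mathcal A$ is the part of $\mathcal L'$ that changes $S$. Its total rate is at most $3\delta+3k\beta$.

If $X=\emptyset$, the right-hand side equals $\mathcal L_0U(S)=-|S|$. Otherwise, since $0\le g\le kM$, it differs from $-|S|$ by at most
$$\zeta=O\bigl(k^2(c+\beta+\delta)\beta M\|U\|\bigr).$$
Let $\sigma(Y)$ be the expected total time during which $X\ne\emptyset$. Dynkin's formula gives $|g'(Y)-u(Y)|\le\zeta\sigma(Y)$.

To bound $\sigma$, let $F(X)$ be the expected extinction time in the old network. Then $\mathcal L'F\le-\mathbf 1_{X\ne\emptyset}+ckM|S|$. So Dynkin's formula gives
$$\sigma(Y)\le M\bigl(1+ck\,g'(Y)\bigr).$$

Put $\varepsilon=(c+\beta+\delta)M\le\Lambda^{-9}$. Then $\zeta M=O(k^2\varepsilon^2\|U\|)$. Also $c\beta M\le\delta x$, so
$$\zeta Mck=O(k^3\varepsilon x^3)=O(k^3\Lambda^{-3}).$$
Finally, $|u-U|\le3k\varepsilon\|U\|$. Combining these bounds gives $g'(Y)=U(S)+O(\Lambda^{-2}\|U\|)$ for every state $Y$. This proves the estimates for $g'$ and $\gamma'$.

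The expected extinction time from $Y$ is at most $g'(Y)+\sigma(Y)\le(1+k\varepsilon)g'(Y)+\varepsilon/\delta$. This is at most $(2+o(1))x^2/\delta$, which is less than $\gamma'$. ∎

### 5.4 Proof of Lemma 11

Define
$$A=\lg\Bigl[(k!)^2\Bigl(\frac{\beta_*}{\hat\beta_*}\Bigr)^{k-1}\Bigl(\frac{\hat\delta_0}{\delta_0}\Bigr)^{k}\Bigr],\qquad A_i=\lg\Bigl[6\Bigl(\frac{c_i\beta_i}{\hat c_i\hat\beta_i}\Bigr)^2\Bigl(\frac{\hat\delta_{i+1}}{\delta_{i+1}}\Bigr)^3\Bigr],$$
and let
$$\theta=A+\sum_{i=0}^{m-1}2^{-i-1}A_i.\tag{1}$$
We have $|A|\le(8+2/7)k\lg K$ and $|A_i|\le29\lg K$. This gives the bound on $\theta$.

By monotonicity in the weak infection rate, we may decrease $w$ in part 1, or increase it in part 2, until $|\Delta|=3k2^{-m}$. The bounds on $\theta$ and $\operatorname{ext}(P)$ ensure that the new real value of $w$ still lies in $[K^{10},K^{30}]$.

Put $\ell_i=\lg(\gamma_i/\hat\gamma_i)$. Lemma 14 gives
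$$\ell_0=(k-1)\lg(w/K^{20})-\lg\operatorname{ext}(P)+A+O(\Lambda^{-1/2}).$$
Suppose that $M_i\le\gamma_i$ and $|\ell_i|\le4k$. Then Lemma 15 applies to the next layer, with $\beta=2^{b_i}\beta_i$. Indeed, $x=\Lambda^{1+o(1)}$ and $(c+\beta+\delta)\gamma_i=\Lambda^{-10+o(1)}$. The lemma gives $M_{i+1}\le\gamma_{i+1}$ and
$$\ell_{i+1}=2\ell_i+2b_i+A_i+O(\Lambda^{-1/2}).$$
By induction,
$$\ell_i=2^i\Delta-\sum_{j=i}^{m-1}2^{i-j-1}(2b_j+A_j)+O(2^i\Lambda^{-1/2}).$$
The right-hand side has absolute value at most $3k+O(\lg K)\le4k$, so the induction continues to $i=m$. We conclude that
$$\gamma_m=2^{2^m\Delta+o(1)}\,\hat\gamma_m.$$

In part 2, we have $M_m\le\gamma_m=2^{-3k+o(1)}\hat\gamma_m$. Markov's inequality gives the result.

In part 1, take $v\in V_m$, and define $g$ with respect to $V_m$ in the whole network. By Lemma 15, both $g(\{v\})$ and $\max g$ equal $(\gamma_m/3)(1+O(\Lambda^{-1/2}))$. Let $p$ be the probability of surviving from $\{v\}$ until $t=2^k\hat\gamma_m$. The Markov property gives $g(\{v\})\le3t+p\max g$. Since $\gamma_m=2^{3k+o(1)}\hat\gamma_m$, we get $p\ge1-O(2^{-2k})$. ∎

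## 6 Simulating the network with cliques and valves

### 6.1 Proof sketch

A non-empty clique represents an infected site. Cliques die, and valves transmit, at rates of roughly $\nu$. We observe $H$ at intervals of roughly $\nu^{-1/2}$. Such an interval is long enough for $H$ to settle after a rare event, and short enough that two rare events almost never occur in it. The observed chain is therefore extremely close to a contact process.

In this section, $\nu^{o(1)}$ denotes a factor $e^{\pm o(K)}$. All nominal rates, all polynomials in $K$, and $2^{k^6}$ are of this form.

### 6.2 The open graph $H$

For each site $v$, take a clique $C_v$ of size
$$K_v=K+\lceil\log_r(1/\hat\delta_v)\rceil\le2K.$$
Call its feeder $f_v$, and fix a vertex $o_v\in C_v$. Clique vertices have cleaning rate $0$.

For each arc $\alpha=(u,v)$, add a valve $o_u,y_1,\dots,y_L,f_v$, where $y_1,\dots,y_L$ are new vertices. Give $y_1$ cleaning rate $\kappa\in[Q,Q^2]$, and give $y_2,\dots,y_L$ cleaning rate $Q$. We want
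$$\lambda_\alpha:=\frac r\kappa\Bigl(\frac rQ\Bigr)^L\in\bigl[\tfrac12\nu\hat\beta_\alpha,\ \nu\hat\beta_\alpha\bigr].$$
To achieve this, take $L$ as large as possible subject to $(r/Q)^{L+1}\ge\nu\hat\beta_\alpha$. Then take the least $\kappa\ge Q$ with $\lambda_\alpha\le\nu\hat\beta_\alpha$. Note that $L=\Theta(K/\log K)$.

Finally, if $j$ arcs enter $v$, give $f_v$ cleaning rate $Q+1-j$, which is at least $Q/2$. Thus, when all but one of the valves into $f_v$ are held non-mutant, $f_v$ is effectively cleaned at rate exactly $Q$. The graph $H$ has at most $K^{33}$ vertices.

### 6.3 The calibration

Put
$$B=\nu^{-1/2},\qquad B'=\nu^{-1/4},\qquad h=B\nu.$$
We define three kinds of event, all from the clocks of $H$.

- For a site $v$, let $\mathcal D_v$ be the event that the free clique $C_v$, started full, is empty at time $B$.
- For an arc $\alpha=(u,v)$, start with mutants exactly on $C_u$. Hold non-mutant every vertex outside $C_u$, the valve of $\alpha$ and $C_v$. Let $\mathcal I_\alpha$ be the event that, in this *isolated process*, $C_v$ is non-empty at time $B$.
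- Run the valve of $\alpha$ with $o_u$ held mutant and $y_1,\dots,y_L$ initially non-mutant. We say that $\alpha$ *flashes* whenever $y_L$ is a mutant in this process.

By Lemma 7, an arc flashes in a given interval of length $t\ge1$ with probability at most $t\nu^{1-o(1)}$. By monotonicity, $\mathcal I_\alpha$ implies that $\alpha$ flashes in $[0,B]$.

Define the true rates by
$$\delta_v=\mathbb P(\mathcal D_v)/h,\qquad\beta_\alpha=\mathbb P(\mathcal I_\alpha)/h.$$

**Lemma 16.** *These rates form a calibration that depends only on $r$ and $k$. Moreover,*
$$\delta_v=\frac{1+O(\nu^{1/4})}{\nu\mu_{K_v}}.\tag{2}$$

*Proof.* By construction, each rate depends only on the type of its site or arc. For arcs, this is where we use the choice of cleaning rate at $f_v$.

Let $a=K_v$ and $p=\mathbb P(\mathcal D_v)$. Lemma 6(4) gives $p\le B/\mu_a$. For a lower bound, run the free clique in rounds. Each round starts from the full state, lasts for time $B-B'$, and then continues until the clique is full or empty. A round ends with an empty clique with probability at most $p'=p+2^{-\lfloor B'/t_a\rfloor}$. Hence $\mu_a\ge(B-B')(1/p'-1)$. As $\mu_a=\nu^{-1+o(1)}$, these two bounds give (2). Lemma 6(3) now shows that $\delta_v=\Theta(K^2\hat\delta_v)$.

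Next consider the isolated process of $\alpha=(u,v)$. By Lemma 7, $f_v$ is a mutant at any given time with probability at most $\lambda_\alpha$. So $\mathbb P(\mathcal I_\alpha)\le BrK_v\lambda_\alpha$.

For a lower bound, use windows of length $K$. Suppose that $C_u$ is non-empty at the start of a window. Apply Lemma 8 to the path from a mutant of $C_u$ through $o_u,y_1,\dots,y_L,f_v$ to $o_v$, and then apply Lemma 6(1). Since $L\ll Q$, this shows that $C_v$ is full at some time in the window with probability $\Omega(\lambda_\alpha/K^2)$.

The probability that $C_u$ dies or $\alpha$ flashes before time $B$ is $o(1)$. So each of the $\lfloor B/K\rfloor$ windows is the *first* one in which $C_v$ is full with probability $\Omega(\lambda_\alpha/K^2)$. Once full, $C_v$ survives until time $B$ with probability $1-o(1)$. Hence $\mathbb P(\mathcal I_\alpha)=\Omega(B\lambda_\alpha/K^3)$.

Thus $\beta_\alpha/\hat\beta_\alpha$ lies between $\Omega(K^{-3})$ and $O(K)$. ∎

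### 6.4 Steps

For a set $S$ of sites, the *ground state* $[S]$ is the state whose set of mutants is exactly $\bigcup_{v\in S}C_v$.

**Lemma 17.** *From any state, $H$ reaches a ground state within time $B'$ with probability at least $1-\nu^2$.*

*Proof.* Run every valve with all its vertices initially mutants and with its source $o_u$ held mutant. This dominates the true valves. Consider the following events.

- No last vertex $y_L$ is a mutant during $[1/2,K]$.
- All vertices $y_i$ are non-mutants at time $K$.
- Every feeder is cleaned during $[1/2,1]$.

There are at most $K^{31}=o(Q)$ valves. So, by Lemma 7, all three events occur with probability at least $1/2$. They do not depend on the clocks into clique vertices.

Given these events, the cliques are free during $[1,K]$. They evolve independently, given their states at time $1$. By Lemma 6(2), they are all full or empty at time $K$ with probability at least $(c_0/2)^{O(k^2)}=\nu^{o(1)}$, and then $H$ is in a ground state. Now use $\lfloor B'/K\rfloor$ windows of length $K$. ∎

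A *step* starts in a ground state, runs for time $B$, and then continues until $H$ is next in a ground state. The steps form a Markov chain on sets of sites. Let $\Pi$ be its transition matrix, and let $\mathcal L$ be the generator of the calibrated contact process. For matrices, $\|\cdot\|$ denotes the largest $\ell_1$-norm of a row.

**Lemma 18.** $\|\Pi-I-h\mathcal L\|\le\nu^{3/4-o(1)}$.

*Proof.* Start a step from $[S]$. Call it *bad* if one of the following occurs.

- **(B1)** At least two of the events "$\mathcal D_v$" and "$\alpha$ flashes in $[0,B]$" occur, where $v$ ranges over all sites and $\alpha$ over all arcs.
- **(B2)** Some arc flashes in $[B-B',B+B']$, or some feeder is not cleaned during $[B-B',B-B'/2]$.
- **(B3)** The step lasts longer than $B+B'$.
- **(B4)** Some clique, if run freely from its true state at time $B-B'/2$, is non-empty at time $B$ and empty at time $B+B'$.

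The events listed in (B1) depend on disjoint sets of clocks, so they are independent. Their probabilities sum to at most $B\nu^{1-o(1)}$. So (B1) has probability at most $\nu^{1-o(1)}$.

Event (B2) has probability at most $B'\nu^{1-o(1)}$. Event (B3) has probability at most $\nu^2$, by Lemma 17.

In (B4), either the clique is neither full nor empty for time $B'/2$, or it becomes full and then dies within time $2B'$. By Lemma 6, this has probability at most $B'\nu^{1-o(1)}$. Altogether, the step is bad with probability at most $\nu^{3/4-o(1)}$.

Suppose that the step is not bad. In the true process, the last vertex of a valve can be a mutant only while its arc flashes. Since (B2) fails, all cliques are free during $[B-B'/2,B+B']$. Since (B3) and (B4) fail, the step ends in $[S']$, where $S'$ is the set of sites whose cliques are non-empty at time $B$. Since (B1) fails, there are two cases.

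**Case 1: No arc flashes in $[0,B]$.** All cliques are free up to time $B$, and no event $\mathcal I_\alpha$ occurs. So $S'=S\setminus\{v\}$ if some $\mathcal D_v$ occurs, and otherwise $S'=S$.

**Case 2: Exactly one arc $\alpha=(u,v)$ flashes in $[0,B]$, and none of the events $\mathcal D_{v'}$ occurs.** Every clique other than $C_v$ is free up to time $B$, so the status of its site does not change. If $v\in S$, then $C_v$ dominates its free version, so $v\in S'$. If $u,v\notin S$, then no mutant enters the valve, so $v\notin S'$. If $u\in S$ and $v\notin S$, then the true process agrees with the isolated process on $C_u$, the valve and $C_v$. In this case $v\in S'$ exactly when $\mathcal I_\alpha$ occurs.

So, in a step that is not bad, at most one of the events $\mathcal D_v$ and $\mathcal I_\alpha$ occurs. If one does, $S'$ results from $S$ by the corresponding move of the contact process. Otherwise $S'=S$. These events have probabilities $h\delta_v$ and $h\beta_\alpha$, and there are polynomially many of them. The lemma follows. ∎

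### 6.5 Proof of Lemma 12

Since $h^2\|\mathcal L\|^2\le\nu^{1-o(1)}$, Lemma 18 gives $\|\Pi-e^{h\mathcal L}\|\le\nu^{3/4-o(1)}$. Let $N=\lceil t/h\rceil\le\nu^{-1/2-o(1)}$. Both matrices are stochastic, so
$$\|\Pi^N-e^{Nh\mathcal L}\|\le\nu^{1/4-o(1)}\le2^{-k-1}.$$
Also, $t\le Nh\le2t$.

The $N$ steps take time at least $NB\ge r^Kt$. This proves part 1.

For part 2, start in any state. By Lemma 17, with probability at least $1-(N+1)\nu^2$, reaching a ground state and then making $N$ steps takes time at most $B'+N(B+B')\le3r^Kt$. Part 2 now follows from the monotonicity of the contact process. ∎

## 7 From survival to fixation

### 7.1 Proof sketch

The cleaning in $H$ will be done by ordinary vertices, all fed from a single *root*. If the root becomes a mutant, fixation is almost certain. Mutants can reach the root only through one further valve, which takes time roughly $T$ to cross. Almost all vertices lie in the reservoirs of a megastar. The megastar ensures that a random initial mutant reaches $H$.

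### 7.2 The graph $G$

Put
$$\omega=K^{81},\qquad D=\omega^3,\qquad a=\lceil(\log D)^2\rceil.$$
Let $J$ be the least integer with $(r/\omega)^J\le1/T$. Note that $\log T=\Theta(K)$ and $J=\Theta(K/\log K)$. The graph $G$ has the following parts.

- **Root and cleaners.** The root has an edge to every vertex in two sets $W$ and $W'$ of *cleaners*, where $|W|=\omega$ and $|W'|=\omega J$.
- **Exit valve.** This is a path $y_0,\dots,y_J$. Every vertex of $W'$ has an edge to each of $y_1,\dots,y_J$. The vertex $y_J$ has an edge to the root.
- **Branches.** There are $D$ branches. Each has an $a$-clique, its feeder, and a *reservoir* of $D$ vertices with edges to that feeder. The vertex $y_J$ has an edge to every reservoir vertex. Every vertex of a branch clique has an edge to a single vertex called the *collector*.
- **A copy of $H$.** Each vertex $u$ of $H$ receives edges from $\kappa(u)$ vertices of $W$, with one exception: one of these edges into $f_v$ comes from the collector instead. Since $\omega>Q^2$, we can leave one vertex of $W$ with no edge into $H$.
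- **Sinks.** There are $D$ *sinks*, each with a single edge, to $y_0$. Every vertex of $H$, every vertex of $W$, and the collector is given edges to as many sinks as are needed to make its out-degree exactly $D$.

Each vertex in the last list has an edge to at least one sink. The unused vertex of $W$ has an edge to every sink. It follows that every vertex can reach the root, and that the root reaches every vertex by a path of at most six edges. So $G$ is simple and strongly connected. It has $n=D^2+O(Da)$ vertices, which is polynomial in $k$.

We record three consequences of the out-degrees.

- While $W$ and the collector are non-mutants, the copy of $H$ evolves as the open graph, slowed by a factor $D$. In general, it dominates that process.
- Each branch clique evolves as an $a$-clique slowed by a factor $a$.
- Each of $y_1,\dots,y_J$ copies from $W'$ at total rate $\omega$, and the edges of the exit valve have rate $1$.

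**Lemma 19.** *If the root is a mutant, then fixation occurs with probability at least $1-1/D$.*

*Proof.* We apply Lemma 5. The backward walk stays at the root for mean time $D^2+1$, and then moves to $y_J$. From $y_j$ with $j\ge1$, it moves to $W'$ with probability $\omega/(\omega+1)$. From $W'$ it returns to the root after mean time $\omega(J+1)$. So its expected time until it returns to the root or reaches $y_0$ is at most $\omega^2$.

It reaches $y_0$ first with probability $(\omega+1)^{-J}\le1/T$. From any vertex, it hits the root in expected time $n^{O(1)}$. This is because a particular sequence of at most six moves leads there, each move has probability at least $n^{-2}$, and mean holding times are at most $n$.

The mean length of an excursion from the root is therefore at most $2\omega^2$. Hence $1-\pi(\text{root})\le2\omega^2/D^2\le1/D$. ∎

### 7.3 Proof of Lemma 13(1)

The initial mutant $x_0$ lies in a reservoir with probability $1-O(a/D)$. Suppose that it does. We follow the mutation through three stages. Note that every factor in the product in Lemma 8 is at least $1/(n^2+1)$.

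**Stage 1: The branch clique of $x_0$ fills.** Let $t_1=D(\log n)^7$. With probability $1-O(t_1/D^2)$, no copy clock into $x_0$ rings by time $t_1$. Condition on this, and use windows of length $(\log n)^3$. Apply Lemma 8 to a path from $x_0$ through its feeder to the clique, and then apply Lemma 6(1). In each window, the clique becomes full with probability $\Omega(1/(aD))$. So it is full at some time before $t_1$ except with probability $e^{-\Omega((\log n)^2)}$.

**Stage 2: The clique $C_v$ fills.** By Lemma 6(3) and (4), the branch clique survives for a further time $n^{10}$ except with probability at most $1/n$. Use windows of length $n^2$. Apply Lemma 8 to a path from a mutant in the branch clique, through the collector and $f_v$, to $C_v$, and then apply Lemma 6(1). In each window, $C_v$ becomes full with probability $\Omega(n^{-6})$. There are $n^8$ windows, so this stage fails with probability $O(1/n)$.

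**Stage 3: The root becomes a mutant.** By hypothesis, the copy of $H$ now contains a mutant for a further time $2^{k-1}T$, except with probability $2^{1-k}$. Again use windows of length $n^2$. Apply Lemma 8 to a path from a mutant in $H$, through a sink and the exit valve, to the root. In each window, the root becomes a mutant with probability at least
$$\frac12\,(n^2+1)^{-4}\Bigl(\frac r{r+\omega+1}\Bigr)^{J-1}=\Omega\Bigl(\frac1{n^8T}\Bigr).$$
Here we used $J\ll\omega$ and the minimality of $J$. So this stage fails with probability at most $2^{1-k}+\exp(-\Omega(2^kn^{-10}))=O(1/n)$.

By Lemma 19, the total probability of extinction is $O((\log n)^7/D)$. Since $D=(1+o(1))\sqrt n$, the graph is an extreme amplifier. ∎

### 7.4 Proof of Lemma 13(2)

Suppose that the initial mutant $x_0$ is not the root. Fixation requires $y_J$ to place a mutant on the root. Until that first happens, the process agrees with the one in which the root is held non-mutant, so we study the latter. Put
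$$t_1=2k\omega(J+1),\qquad t_2=2^{-k/2}T,\qquad Z=W'\cup\{y_1,\dots,y_J\}.$$

No cleaner ever becomes a mutant. If $x_0\in W'$, it is overwritten by time $t_1/2$ except with probability $e^{-k}$. From then on, Lemma 7 applies to the exit valve, with $\lambda_{J-1}\le\omega/T$. Hence $y_J$ is a non-mutant throughout $[t_1,t_2]$, except with probability at most
$$e^{-k}+O(\omega t_2/T)+2e^{-\omega t_1/4}\le2^{-k/3}.$$
If $x_0\notin Z$, the same bound holds for the whole of $[0,t_2]$. If $x_0\in Z$, we note instead that a clock on the edge from $y_J$ to the root rings before $t_1$ with probability at most $rt_1/D^2$.

Now hold $y_J$ non-mutant from time $t_1$ onwards. Except with probability $2^{-k/3}$, this changes nothing before time $t_2$. Order the remaining parts of the graph as follows:

> cleaners, reservoirs, branch feeders, branch cliques, collector, $H$, sinks, $y_0,\dots,y_{J-1}$.

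Every edge between different parts goes forwards in this order. Once the earlier parts contain no mutants, each part other than $H$ becomes empty in expected time $e^{O((\log n)^2)}$. For the branch cliques, this is Lemma 6(3). By hypothesis, $H$ becomes empty within time $3\cdot2^{-k}DT$, except with probability $2^{1-k}$. Since $T\ge r^K$, Markov's inequality shows that the process is extinct by time $t_2$, except with probability $2^{2-k}$.

Averaging over $x_0$, we obtain
$$\rho(G,r)\le\frac1n+\frac{|Z|}n\cdot\frac{rt_1}{D^2}+2^{-k/4}.$$
Here $|Z|t_1=O(k\omega^2J^2)=o(D)$, so the last two terms are $o(n^{-3/2})$. The graph is therefore an extreme suppressor. ∎

This completes the proof of Theorem 2.

## 8 An exponentially sharp threshold

*Proof of Theorem 4.* Let $P$ be a total order on $k$ elements, and use the calibration of Section 6.3. As in Section 4.3, there are $w$ and $b$ for which
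$$-4k2^{-m}\le\Delta\le-3k2^{-m}.$$
Then $G=G(P,w,b)$ is an extreme suppressor for $r$. By monotonicity in the fitness, it is one for every fitness in $[1,r]$.

Now run the process on the same graphs $H$ and $G$ with fitness $r'=r+2^{-k}$. Keep the numbers $\nu$, $B$, $B'$, $h$ and $T$ unchanged. The fitness enters the estimates of Sections 6 and 7 only through constants and through powers with exponent $O(K)$. Since $(r'/r)^{O(K)}=1+o(1)$, those estimates still hold. So Lemmas 12 and 13 apply to $r'$, with a new calibration defined as in Section 6.3.

Passing from $r$ to $r'$ only adds boost rings. So no true infection rate decreases, and no true recovery rate increases. By (1), no term of $\theta$ decreases.

Moreover, $\delta_0$ decreases by a definite amount. Let $a$ be the size of the cliques that represent the sites of $V_0$. By Lemma 6(3), $\mu_a$ is a polynomial in the fitness with non-negative coefficients. Its constant term is at most $a$, which is $o(\mu_a)$. So $\mu_a$ grows by a factor $1+\Omega(2^{-k})$. By (2), $\delta_0$ shrinks by a factor $1+\Omega(2^{-k})$.

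Hence $\theta$ increases by $\Omega(2^{-k})$, which exceeds $7k2^{-m}$. The new value of $\Delta$ is at least $3k2^{-m}$. So $G$ is an extreme amplifier for $r'$, and by monotonicity for every larger fitness. Since $n$ is polynomial in $k$, we have $k\ge n^c$ for some constant $c>0$. ∎
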